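\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Pot}{\mathscr R}
\newcommand{\dimH}{\dim_{\mathscr H}}

\title[Linear potentials along rays]{Linear potentials along rays and singular sets in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21; 31B35; 53C18}
\keywords{Riesz potentials, Log potentials, scalar curvature, $Q$-curvature, Huber's theorem, Hausdorff dimension}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Ma and Qing on linear potentials and on singular sets of complete conformal metrics. These include their analogue of Huber's theorem: in dimension 4, the singular set is finite if the scalar curvature is nonnegative and the negative part of the $Q$-curvature is integrable. One test function extends the $Q$-curvature equation across the singular set in every dimension $n\geq4$, and elementary inequalities for the kernels then bound the lengths of rays. The geometric proofs need no capacities, no thin sets and no $L^p$ estimates for the Laplacian of the conformal factor. For the scalar curvature equation, one of the two integrability hypotheses turns out to be unnecessary.
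\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of a compact set $S$ near which a conformal metric is complete. On a surface, Huber's theorem \cite{Hu} says that $S$ is finite if the negative part of the Gauss curvature is integrable. Ma and Qing \cite{MQ} used linear potential theory to obtain counterparts in higher dimensions; see also their survey \cite{MQs}. We give simpler proofs of all five theorems in the introduction of \cite{MQ}, at full strength and without quoting any of their lemmas. Throughout, $(M^n,\bar g)$ is a complete connected Riemannian manifold with distance $d$, and $S$ is a nonempty compact proper subset of $M$.

The first two theorems are about potentials. The definition of thinness is recalled in Section \ref{Sec:potential}.

\begin{theorem}\label{Thm:1}
Let $\alpha\in(1,n)$, and let $\mu$ be a finite nonnegative Radon measure on a bounded domain $G\supset S$. If $m<\dimH S$ and $m<n-\alpha$, then there are $p\in S$, a set $E$ that is $\alpha$-thin at $p$, and $C,\delta>0$ such that
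\[
\int_G\frac{d\mu(y)}{d(x,y)^{n-\alpha}}\leq\frac{C}{d(x,p)^{n-\alpha-m}}
\qquad\text{for }x\in B_\delta(p)\setminus E.
\]
\end{theorem}

\begin{theorem}\label{Thm:2}
If $E\subset\R^n$ is $\alpha$-thin at $p$ for some $\alpha\in(1,n]$, then almost every open ray from $p$ has an initial segment disjoint from $E$.
\end{theorem}

In \cite{MQ}, Theorem \ref{Thm:1} rests on a density theorem for measures and a multi-scale analysis, and one ray avoiding $E$ is found from the contractive property of capacity. We use Frostman's lemma for the first theorem and the Dunkl--Williams inequality \cite{DW} for the second. That inequality bounds a potential directly on almost every ray, so neither theorem is needed in the geometric part of the paper. Estimates of potentials on almost every ray are a classical subject; see for instance \cite{Mi}.

Now let $D$ be a bounded open neighborhood of $S$, and let $g$ be a smooth metric on $D\setminus S$ conformal to $\bar g$. Geometric quantities refer to $\bar g$ unless they are marked with $[g]$. For $n\geq3$ and $g=u^{\frac4{n-2}}\bar g$, the scalar curvature equation is
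\begin{equation}\label{Equ:scalar}
-\tfrac{4(n-1)}{n-2}\Delta u+Ru=R[g]\,u^{\frac{n+2}{n-2}}.
\end{equation}

\begin{theorem}\label{Thm:3}
Let $n\geq3$. If $g$ is geodesically complete near $S$ and $R^-[g]\in L^{\frac{2n}{n+2}}(D\setminus S,g)$, then $\dimH S\leq\frac{n-2}2$.
\end{theorem}

Estimates of this kind on the sphere go back to Schoen and Yau \cite{SY} and Carron \cite{Ca}; for a recent converse see \cite{LZ}. In \cite{MQ} it is also assumed that $R^-[g]\in L^p(D\setminus S,g)$ for some $p>n/2$, in order to know that $u\to\infty$ at $S$ by \cite[Lemma 3.1]{MQh}, a refinement of \cite[Proposition 8.1]{CHY}. We add a potential to $u$, which reduces the problem to superharmonic functions. For those we prove the blow-up by the level set method of De Giorgi and Stampacchia \cite{Sta}.

Let $J=\frac{R}{2(n-1)}$ and let $A$ be the Schouten tensor. The $Q$-curvature and the Paneitz operator are
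\[
Q_4=-\Delta J+\tfrac n2J^2-2|A|^2,\qquad
P_4=\Delta^2+\operatorname{div}\big((4A-(n-2)J\bar g)\nabla\,\cdot\,\big)+\tfrac{n-4}2Q_4,
\]
and the $Q$-curvature equations are
\begin{align}
P_4u&=\tfrac{n-4}2Q_4[g]\,u^{\frac{n+4}{n-4}}
&&\text{for $n\geq5$ and }g=u^{\frac4{n-4}}\bar g,\label{Equ:Q}\\
P_4u+Q_4&=Q_4[g]\,e^{4u}
&&\text{for $n=4$ and }g=e^{2u}\bar g.\label{Equ:Q4}
\end{align}

\begin{theorem}\label{Thm:4}
Let $n\geq5$. If $g$ is geodesically complete near $S$, $R[g]\geq0$ and $Q_4^-[g]\in L^{\frac{2n}{n+4}}(D\setminus S,g)$, then $\dimH S\leq\frac{n-4}2$.
\end{theorem}

\begin{theorem}\label{Thm:5}
Let $n=4$. If $g$ is geodesically complete near $S$, $R[g]\geq0$ and $Q_4^-[g]\in L^1(D\setminus S,g)$, then $S$ is a finite set.
\end{theorem}

Earlier versions, for domains in the sphere and under stronger curvature hypotheses, are in \cite{CHY} and \cite{CQY}. A recent application of Theorem \ref{Thm:5} is in \cite{Li}.

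The proofs in \cite{MQ} treat $\Delta^2$ as two Laplacians. A level set estimate gives $\Delta u\in L^p$ for some $p>1$, which controls the lower order part of $P_4u$. A second truncation argument, applied to $-\Delta u$, then shows that $\Delta^2u$ is a measure. This is done once for $n\geq5$ and again for $n=4$. The proof of Theorem \ref{Thm:5} ends with the limit of a Log potential outside a thin set, followed by Theorem \ref{Thm:2}.

Our main simplification is Proposition \ref{Prop:extension}. We test the equation against $\eta\,(1-u/\beta)_+^3$, where $\eta\geq0$ is arbitrary, and let $\beta\to\infty$. The two dangerous terms have a favorable sign and can be discarded, so $P_4u$ is a measure in every dimension $n\geq4$. Theorem \ref{Thm:5} then follows from Jensen's inequality, used as in Brezis and Merle \cite{BM}, and the triangle inequality.

The overall plan, to extend the equation as a measure and then find a ray of finite length, is that of \cite{MQ}. So are the reduction to $R\leq0$, the use of truncations of $u$ as test functions (for which they cite \cite{BV}), and the observation that the sign of $\Delta u$ helps in the fourth order estimate.

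Section \ref{Sec:potential} contains the potential theory and the proofs of Theorems \ref{Thm:1} and \ref{Thm:2}. Section \ref{Sec:scalar} extends superharmonic conformal factors across $S$ and proves Theorem \ref{Thm:3}. Section \ref{Sec:Q} proves Theorems \ref{Thm:4} and \ref{Thm:5}. For Theorem \ref{Thm:5} alone, one needs only Subsections \ref{Sub:log} and \ref{Sub:elliptic} of Section \ref{Sec:potential}.

\section{On linear potentials}\label{Sec:potential}

Measures are nonnegative Radon measures unless they are called signed. For a finite measure $\mu$ on $M$, put
\[
\Pot^\alpha_\mu(x)=\int k_\alpha(d(x,y))\,d\mu(y),\qquad
k_\alpha(r)=\begin{cases}r^{\alpha-n},&1<\alpha<n,\\ \log^+(1/r),&\alpha=n.\end{cases}
\]
When $1<\alpha<n$ we write $s=n-\alpha$, so that $0<s<n-1$.

\subsection{Rays and thin sets in Euclidean spaces}

\begin{lemma}\label{Lem:ray}
Let $0\leq m\leq s$, and let $\mu$ be a measure on $\R^n$ with $I=\int|y|^{-m}d\mu(y)<\infty$. There is a function $\Phi\geq0$ on $S^{n-1}$ with $\int\Phi\,d\theta\leq C(n,s)I$ such that
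\[
\int|t\theta-y|^{-s}\,d\mu(y)\leq t^{m-s}\,\Phi(\theta)
\qquad\text{for all }t>0,\ \theta\in S^{n-1}.
\]
\end{lemma}

\begin{proof}
Write $y=|y|\hat y$ with $|\hat y|=1$. Since $|\theta-\hat y|\leq2$, we have the Dunkl--Williams inequality
\[
|t\theta-y|^2=(t-|y|)^2+t|y|\,|\theta-\hat y|^2\geq\tfrac14(t+|y|)^2|\theta-\hat y|^2.
\]
Also $(t+|y|)^{-s}\leq t^{m-s}|y|^{-m}$. So we may take
\[
\Phi(\theta)=2^s\int|y|^{-m}|\theta-\hat y|^{-s}\,d\mu(y).
\]
The bound on $\int\Phi$ follows from Tonelli's theorem, because $s<n-1$.
\end{proof}

We recall the definitions from \cite{MQ}. For a bounded open set $O\subset\R^n$ and $E\subset O$, the capacity $C^\alpha(E,O)$ is the infimum of the masses of measures on $O$ whose potential is at least $1$ on $E$. Here the kernel is $|x-y|^{-s}$ if $\alpha<n$, and $\log(\operatorname{diam}O/|x-y|)$ if $\alpha=n$. Let
\[
r_i=2^{-i}\delta,\qquad\omega_i=\{r_i\leq|x|\leq2r_i\},\qquad\omega_i^*=\{r_i/2<|x|<4r_i\}.
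\]
A set $E$ is \emph{$\alpha$-thin} at $0$ if, for some small $\delta>0$,
\[
\sum_{i\geq1}r_i^{-s}\,C^\alpha(E\cap\omega_i,\omega_i^*)<\infty\quad(\alpha<n),\qquad
\sum_{i\geq1}i\,C^n(E\cap\omega_i,\omega_i^*)<\infty\quad(\alpha=n).
\]
In \cite{MQ} the first sum has the weights $1/C^\alpha(\partial B_{r_i},B_{2r_i})$, which gives the same condition. Indeed, this capacity equals $cr_i^s$ by scaling; a unit mass at $0$ shows $c\leq1$, and Lemma \ref{Lem:ray} with $m=0$, $t=1$ shows $c>0$. On $M$, thinness at $p$ is read in normal coordinates at $p$. For $\alpha<n$, using $d(x,y)$ in place of $|x-y|$ changes the capacities only by bounded factors.

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Take $p=0$, and suppose first that $\alpha<n$. Choose measures $\mu_i$ on $\omega_i^*$ with potential at least $1$ on $E\cap\omega_i$ and $\sum r_i^{-s}\mu_i(\omega_i^*)<\infty$. Let $\Phi_i$ be given by Lemma \ref{Lem:ray} for $\mu_i$ and $m=0$. Then $\sum r_i^{-s}\Phi_i$ is integrable, hence finite for almost every $\theta$. If $t\theta\in E\cap\omega_i$, then $1\leq t^{-s}\Phi_i(\theta)\leq r_i^{-s}\Phi_i(\theta)$. So almost every ray meets only finitely many of the sets $E\cap\omega_i$.

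For $\alpha=n$, the inequality $\log\tau\leq\sqrt\tau$ gives
\[
C^{n-1/2}(E\cap\omega_i,\omega_i^*)\leq\sqrt{8r_i}\;C^n(E\cap\omega_i,\omega_i^*).
\]
Thus $E$ is $(n-\frac12)$-thin, and the first case applies since $n\geq2$.
\end{proof}

\subsection{Riesz potentials on manifolds}

\begin{lemma}\label{Lem:point}
If $\mu$ is a finite measure on $M$ and $0<m<\dimH S$, then $\int d(p,y)^{-m}d\mu(y)<\infty$ for some $p\in S$.
\end{lemma}

\begin{proof}
Fix $m'\in(m,\dimH S)$. Some compact piece of $S$ inside a chart has positive $m'$-dimensional Hausdorff measure. By Frostman's lemma \cite[Theorem 8.8]{Mat}, it carries a probability measure $\nu$ with $\nu(B_r(y))\leq Cr^{m'}$ for all $y$ and $r$. Then $\int d(p,y)^{-m}d\nu(p)$ is bounded uniformly in $y$. Integrate in $d\mu(y)$ and apply Tonelli's theorem.
\end{proof}

In a small normal coordinate ball $B$ about $p$, the distances $d(x,y)$ and $|x-y|$ are comparable, and $d(p,y)=|y|$. The part of $\mu$ outside $B$ has bounded potential near $p$. Hence, for $\alpha<n$ and $x$ near $p$,
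\begin{equation}\label{Equ:local}
\Pot^\alpha_\mu(x)\leq C+CU(x),\qquad U(x)=\int_B|x-y|^{-s}\,d\mu(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
If $m>0$, take $p$ from Lemma \ref{Lem:point}. If $m\leq0$, it suffices to prove the estimate for $m=0$, and we take any $p\in S$. In both cases $I=\int_B|y|^{-m}d\mu<\infty$. For small $\delta$ let
\[
E=\{x:0<|x|\leq\delta,\ U(x)>(2^sI+1)|x|^{m-s}\}.
\]
By \eqref{Equ:local}, the estimate holds in $B_\delta(p)\setminus E$. If $x\in\omega_i$ and $y\notin\omega_i^*$, then $|x-y|\geq\frac12\max(|x|,|y|)$, so these $y$ contribute at most $2^sI|x|^{m-s}$ to $U(x)$. Therefore the potential of $\mu|_{\omega_i^*}$ is at least $(2r_i)^{m-s}$ on $E\cap\omega_i$. Since each point lies in at most three of the $\omega_i^*$,
\[
\sum_ir_i^{-s}\,C^\alpha(E\cap\omega_i,\omega_i^*)\leq C\sum_ir_i^{-m}\mu(\omega_i^*)\leq CI.\qedhere
\]
\end{proof}

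The form that we use in geometry comes directly from the two lemmas.

\begin{proposition}\label{Prop:riesz}
Let $\mu$ be a finite measure on $M$ and $\alpha\in(1,n)$. If $\dimH S>\frac{n-\alpha}2$, there are $p\in S$ and $\delta>0$ such that, for almost every unit vector $\theta\in T_pM$,
\[
\int_0^\delta\big(1+\Pot^\alpha_\mu(\exp_pt\theta)\big)^{\frac2{n-\alpha}}\,dt<\infty.
\]
\end{proposition}

\begin{proof}
Choose $m$ with $s/2<m<\min(s,\dimH S)$, and take $p$ from Lemma \ref{Lem:point}. By \eqref{Equ:local} and Lemma \ref{Lem:ray}, for almost every $\theta$ the integrand is at most $C(\theta)\,t^{2m/s-2}$. The exponent is greater than $-1$.
\end{proof}

\subsection{Log potentials on manifolds}\label{Sub:log}

\begin{proposition}\label{Prop:log}
Let $\mu$ be a finite measure on $M$ with $\mu(\{p\})<1$. There is $\delta>0$ such that, for every unit vector $\theta\in T_pM$,
\[
\int_0^\delta\exp\big(\Pot^n_\mu(\exp_pt\theta)\big)\,dt<\infty.
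\]
\end{proposition}

\begin{proof}
Choose $\delta<1/3$, less than the injectivity radius at $p$, so that $B=B_{2\delta}(p)$ has mass $a=\mu(B)<1$. The part of $\mu$ outside $B$ has bounded potential on $B_\delta(p)$, so we may assume $a>0$. For $x=\exp_pt\theta$ with $0<t<\delta$, Jensen's inequality and the triangle inequality give
\[
e^{\Pot^n_\mu(x)}\leq C\int_Bd(x,y)^{-a}\,\frac{d\mu(y)}a\leq C\int_B\big|t-d(p,y)\big|^{-a}\,\frac{d\mu(y)}a.
\]
The integral of the right side over $0<t<\delta$ is at most $2C/(1-a)$.
\end{proof}

\subsection{Potentials and elliptic operators}\label{Sub:elliptic}

The following standard fact takes the place of the Green functions in \cite{MQ}.

\begin{lemma}\label{Lem:parametrix}
Let $L$ be an elliptic differential operator of order $\alpha$, $2\leq\alpha\leq n$, with smooth coefficients on $D$. Suppose that $v\in L^1_{\rm loc}(D)$ and that $Lv$ is a signed Radon measure $\sigma$ on $D$. Then there are a finite measure $\mu$ and a constant $C$ such that $|v|\leq C+\Pot^\alpha_\mu$ almost everywhere near $S$.
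\end{lemma}

\begin{proof}
An elliptic operator has a parametrix \cite[Theorem 18.1.24]{Ho}: a properly supported pseudodifferential operator $K$ of order $-\alpha$ such that $KL-\mathrm{Id}$ has a smooth kernel. Thus $v-K\sigma$ is smooth. The kernel of $K$ is smooth off the diagonal and satisfies, locally uniformly,
\[
|K(x,y)|\leq C\big(1+k_\alpha(d(x,y))\big).
\]
To recall why, split the symbol in a chart into pieces with $|\xi|\sim2^j$ and integrate by parts in $\xi$. The $j$th piece of the kernel is at most $C2^{j(n-\alpha)}(1+2^j|x-y|)^{-n-1}$, and we sum over $j\geq0$ (cf.\ \cite[Chapter VI, \S4]{Ste}). For $x$ in a compact neighborhood of $S$, the support of $K(x,\cdot)$ lies in a fixed compact set $N\subset D$. Take $\mu$ to be a large multiple of $|\sigma|$ restricted to $N$.
\end{proof}

\section{On the scalar curvature equation}\label{Sec:scalar}

From now on $n\geq3$, $\Omega=D\setminus S$, and $g=e^{2\varphi}\bar g$ is geodesically complete near $S$. The volume of a set $X$ with respect to $\bar g$ is written $|X|$.

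\subsection{Preliminaries}

We may shrink $D$ so that it has smooth boundary and $\overline D\neq M$. Then the Dirichlet problem on $D$ is solvable, and $\|f\|_{L^{n/(n-1)}}\leq C\|\nabla f\|_{L^1}$ for Lipschitz functions $f$ with compact support in $D$.

Solve $\Delta\psi=1$ on $\overline D$, and extend $\psi$ to a function in $C_c^\infty(M)$. On $D$, the scalar curvature of $e^{2\lambda\psi}\bar g$ is
\[
e^{-2\lambda\psi}\big(R-2(n-1)\lambda-(n-1)(n-2)\lambda^2|\nabla\psi|^2\big),
\]
which is negative for large $\lambda$. This change of background affects neither the hypotheses nor the conclusions of Theorems \ref{Thm:3}--\ref{Thm:5}. So we assume from now on that
\begin{equation}\label{Equ:background}
R\leq0\quad\text{on }D.
\end{equation}

Completeness near $S$ means that no $g$-geodesic of finite length tends to $S$. Equivalently, by the Hopf--Rinow theorem, interpolating between $g$ and $\bar g$ away from $S$ gives a complete metric on each component of $M\setminus S$. We use two consequences.

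\begin{lemma}\label{Lem:complete}
{\rm(i)} For $x\in\Omega$ close to $S$, the unit $g$-ball $B$ about $x$ has compact closure in $\Omega$, and $|B|\to0$ as $x\to S$.

{\rm(ii)} Suppose that $|S|=0$ and that $e^\varphi\leq V$ almost everywhere near $S$, where $V$ is a Borel function. Then for each $p\in S$ and each small $\delta>0$,
\[
\int_0^\delta V(\exp_pt\theta)\,dt=\infty\quad\text{for almost every unit vector }\theta\in T_pM.
\]
\end{lemma}

\begin{proof}
(i) Use the interpolated metric. The closed $1$-neighborhood of the compact set $\{d(\cdot,S)=\epsilon\}$ is compact in $M\setminus S$, so it does not contain $x$ once $x$ is close to $S$. Then the connected, relatively compact set $B$ lies in $\{0<d(\cdot,S)<\epsilon\}$, whose volume tends to $0$ with $\epsilon$.

(ii) Let $\gamma(t)=\exp_pt\theta$. By Fubini's theorem, for almost every $\theta$ we have $\gamma(t)\in\Omega$ and $e^{\varphi(\gamma(t))}\leq V(\gamma(t))$ for almost every $t\in(0,\delta)$. Let $(a,b)$ be a component of $\{t\in(0,\delta):\gamma(t)\in\Omega\}$. Then $\gamma(a)\in S$, so the $g$-length $\int_a^be^{\varphi(\gamma(t))}dt$ is infinite.
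\end{proof}

\subsection{Superharmonic extension across $S$}

\begin{lemma}\label{Lem:superharmonic}
Let $w\in C^1(\Omega)$ be positive, with $-\Delta w\geq0$ weakly and $g\leq w^{\frac4{n-2}}\bar g$ on $\Omega$. Then $w(x)\to\infty$ as $x\to S$. Moreover $|S|=0$, $w\in L^1_{\rm loc}(D)$, and $-\Delta w$ is a nonnegative Radon measure on $D$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ close to $S$. Let $B$ be as in Lemma \ref{Lem:complete}(i), and let $\rho$ be the $g$-distance from $x$. On $\overline B$ put
\[
z=1-\rho-\frac{w}{2w(x)},\qquad z_t=(z-t)_+,\qquad A_t=\{z>t\}\qquad(t\geq0).
\]
Then $z(x)=\frac12$ and $z<0$ on $\partial B$, so $z_t$ extends by zero to a Lipschitz function with compact support in $\Omega$. On $A_t$ we have $w<2w(x)$, and hence $|\nabla\rho|\leq\Lambda:=(2w(x))^{\frac2{n-2}}$. Since $\int\nabla w\cdot\nabla z_t\geq0$,
\[
\int|\nabla z_t|^2\leq-\int\nabla\rho\cdot\nabla z_t\leq\Lambda\int|\nabla z_t|.
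\]
By the Cauchy--Schwarz inequality, $\int|\nabla z_t|\leq\Lambda|A_t|$. The H\"older and Sobolev inequalities now give
\[
H(t):=\int z_t\leq C\Lambda|A_t|^{\frac{n+1}n}.
\]
The function $H$ is Lipschitz and positive on $[0,\frac12)$, and $H'(t)=-|A_t|$ almost everywhere. Hence $-\big(H^{\frac1{n+1}}\big)'\geq c\Lambda^{-\frac n{n+1}}$ on this interval. Integrating, we get
\[
|B|\geq H(0)\geq c\Lambda^{-n},
\]
with $c>0$ independent of $x$. Since $|B|\to0$, it follows that $w(x)\to\infty$ as $x\to S$.

Let $w_k=\min(w,k)$ on $\Omega$ and $w_k=k$ on $S$. This function is weakly superharmonic on $\Omega$ and constant near $S$, so it is weakly superharmonic on $D$. Cut off a positive solution of $\Delta\psi=1$ to get $0\leq\eta\in C_c^\infty(D)$ with $\Delta\eta=1$ near $S$. The inequality $\int w_k\Delta\eta\leq0$ bounds the integral of $w_k$ over a fixed neighborhood of $S$, uniformly in $k$. By monotone convergence, $|S|=0$, $w\in L^1_{\rm loc}(D)$, and $-\Delta w\geq0$ as a distribution on $D$. A nonnegative distribution is a Radon measure.
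\end{proof}

\subsection{The Hausdorff dimension of $S$}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
Write $g=u^{\frac4{n-2}}\bar g$. Let $F=\frac{n-2}{4(n-1)}R^-[g]u^{\frac{n+2}{n-2}}$ on $\Omega$ and $F=0$ on $S$. By \eqref{Equ:scalar} and \eqref{Equ:background}, $-\Delta u\geq-F$ on $\Omega$. The hypothesis says that $F\in L^{\frac{2n}{n+2}}(D,\bar g)$, so there is $h\in H^1_0(D)$ with $-\Delta h=F$. We have $h\geq0$ by the maximum principle, and $h\in C^1(\Omega)$ because $F$ is locally bounded on $\Omega$.

Lemma \ref{Lem:superharmonic} applies to $w=u+h$, and then Lemma \ref{Lem:parametrix} applies with $L=-\Delta$. Thus $|S|=0$, and for some finite measure $\mu$,
\[
e^\varphi\leq w^{\frac2{n-2}}\leq C\big(1+\Pot^2_\mu\big)^{\frac2{n-2}}\quad\text{almost everywhere near }S.
\]
If $\dimH S>\frac{n-2}2$, Proposition \ref{Prop:riesz} contradicts Lemma \ref{Lem:complete}(ii).
\end{proof}

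\section{On the $Q$-curvature equations}\label{Sec:Q}

\subsection{Extension of a fourth order inequality across $S$}

\begin{proposition}\label{Prop:extension}
Let $P=\Delta^2+\operatorname{div}(T\nabla\,\cdot\,)+q$, where the symmetric $2$-tensor $T$ and the function $q$ are smooth on $D$. Suppose that $|S|=0$, that $u\in C^\infty(\Omega)\cap L^1_{\rm loc}(D)$ tends to $\infty$ at $S$, and that
\begin{equation}\label{Equ:hypotheses}
u\geq1,\qquad-\Delta u\geq c\,\frac{|\nabla u|^2}u,\qquad Pu\geq-F\qquad\text{on }\Omega,
\end{equation}
where $c>0$ and $0\leq F\in L^1(D)$. Then the distribution $Pu+F$ is a nonnegative Radon measure on $D$.
\end{proposition}

\begin{proof}
Let $f_\beta(t)=(1-t/\beta)_+^3$ for $t\geq0$. This function is $C^2$, with $f_\beta'\leq0\leq f_\beta''$ and $t|f_\beta'(t)|\leq3$. As $\beta\to\infty$, we have $f_\beta\uparrow1$ and $f_\beta'\to0$ pointwise. We write $f,f',f''$ for $f_\beta(u),f_\beta'(u),f_\beta''(u)$. If $\eta\in C_c^\infty(D)$, then $\eta f$ has compact support in $\Omega$, so we may integrate by parts against it.

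\smallskip\noindent
{\bf Step I.} Take $0\leq\eta\in C_c^\infty(D)$ equal to $1$ near $S$. Then
\[
\int\eta f\,(-\Delta u)=\int f\,\nabla\eta\cdot\nabla u+\int\eta f'|\nabla u|^2\leq\int|\nabla\eta||\nabla u|<\infty.
\]
By monotone convergence, the pointwise Laplacian $\Delta u$ is in $L^1_{\rm loc}(D)$. By \eqref{Equ:hypotheses}, so is $|\nabla u|^2/u$, and hence so is $|\nabla u|\leq u+|\nabla u|^2/u$. Since $u|f'|\leq3$, dominated convergence gives
\begin{equation}\label{Equ:error}
f'|\nabla u|^2\to0\quad\text{in }L^1_{\rm loc}(D).
\end{equation}
The truncation $u_\beta=\int_0^uf_\beta(t)\,dt$ is constant near $S$, so it extends to a $C^2$ function on $D$. In $L^1_{\rm loc}(D)$ we have
\[
u_\beta\to u,\qquad\nabla u_\beta=f\nabla u\to\nabla u,\qquad\Delta u_\beta=f\Delta u+f'|\nabla u|^2\to\Delta u.
\]
Thus the distributional gradient and Laplacian of $u$ on $D$ are the pointwise ones. For every $\eta\in C_c^\infty(D)$, therefore,
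\begin{equation}\label{Equ:weak}
\langle Pu,\eta\rangle=\int\big(\Delta u\,\Delta\eta-T(\nabla u,\nabla\eta)+qu\eta\big),
\end{equation}
with an integrable integrand.

\smallskip\noindent
{\bf Step II.} Now let $0\leq\eta\in C_c^\infty(D)$ be arbitrary. Multiply $Pu\geq-F$ by $\eta f$, integrate by parts, and use
\[
\Delta(\eta f)=f\Delta\eta+2f'\,\nabla\eta\cdot\nabla u+\eta f'\Delta u+\eta f''|\nabla u|^2.
\]
This gives
\begin{align*}
-\int\eta F\leq{}&\int f\,\big(\Delta u\,\Delta\eta-T(\nabla u,\nabla\eta)+qu\eta\big)+\int\eta f''|\nabla u|^2\Delta u\\
&+\int f'\,\big(\eta(\Delta u)^2+2\Delta u\,\nabla\eta\cdot\nabla u-\eta\,T(\nabla u,\nabla u)\big).
\end{align*}
The first integral on the right tends to $\langle Pu,\eta\rangle$ by \eqref{Equ:weak}. The second is nonpositive, since $f''\geq0$ and $\Delta u\leq0$.

For the third, Taylor's formula along geodesics gives $0\leq\eta-t|\nabla\eta|+\frac{t^2}2\sup|\nabla^2\eta|$ for all $t>0$, so $|\nabla\eta|^2\leq C\eta$. By completing the square in $\Delta u$, we see that the factor multiplying $f'$ is at least $-C|\nabla u|^2$. As $f'\leq0$, the third integral is at most $C\int_{\operatorname{supp}\eta}|f'||\nabla u|^2$, which tends to $0$ by \eqref{Equ:error}.

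Hence $\langle Pu+F,\eta\rangle\geq0$ for every $\eta\geq0$.
\end{proof}

\subsection{Dimensions greater than 4}

\begin{proof}[Proof of Theorem \ref{Thm:4}]
Write $g=u^{\frac4{n-4}}\bar g=w^{\frac4{n-2}}\bar g$, so that $w=u^{\frac{n-2}{n-4}}$. By \eqref{Equ:scalar}, \eqref{Equ:background} and $R[g]\geq0$, the function $w$ is superharmonic on $\Omega$. Equivalently,
\[
-\Delta u\geq\frac2{n-4}\,\frac{|\nabla u|^2}u.
\]
By Lemma \ref{Lem:superharmonic}, $|S|=0$ and $u\to\infty$ at $S$. After shrinking $D$ we have $1\leq u\leq w\in L^1_{\rm loc}(D)$. By \eqref{Equ:Q}, $P_4u\geq-F$ on $\Omega$, where $F=\frac{n-4}2Q_4^-[g]u^{\frac{n+4}{n-4}}$. The hypothesis says that $F\in L^{\frac{2n}{n+4}}(D,\bar g)\subset L^1(D,\bar g)$.

Proposition \ref{Prop:extension} shows that $P_4u$ is a signed Radon measure on $D$. By Lemma \ref{Lem:parametrix}, there is a finite measure $\mu$ with
\[
e^\varphi=u^{\frac2{n-4}}\leq C\big(1+\Pot^4_\mu\big)^{\frac2{n-4}}\quad\text{almost everywhere near }S.
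\]
If $\dimH S>\frac{n-4}2$, Proposition \ref{Prop:riesz} contradicts Lemma \ref{Lem:complete}(ii).
\end{proof}

\subsection{Dimension 4}

\begin{proof}[Proof of Theorem \ref{Thm:5}]
Write $g=e^{2u}\bar g$. By \eqref{Equ:scalar}, \eqref{Equ:background} and $R[g]\geq0$, the function $w=e^u$ is superharmonic on $\Omega$, that is, $-\Delta u\geq|\nabla u|^2$. By Lemma \ref{Lem:superharmonic}, $|S|=0$ and $u\to\infty$ at $S$. After shrinking $D$ we have $1\leq u\leq w\in L^1_{\rm loc}(D)$, and so also $-\Delta u\geq|\nabla u|^2/u$. By \eqref{Equ:Q4}, $P_4u\geq-F$ on $\Omega$, where
\[
F=Q_4^-[g]e^{4u}+|Q_4|\in L^1(D,\bar g).
\]
Proposition \ref{Prop:extension} and Lemma \ref{Lem:parametrix} give a finite measure $\mu$ with
\[
e^u\leq C\exp\big(\Pot^4_\mu\big)\quad\text{almost everywhere near }S.
\]
If some $p\in S$ had $\mu(\{p\})<1$, Proposition \ref{Prop:log} would contradict Lemma \ref{Lem:complete}(ii). So every point of $S$ has mass at least $1$, and $S$ has at most $\mu(M)<\infty$ points.
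\end{proof}

\end{document}
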